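\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\title{Scaled minimax sparse estimation by adding one coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ndaoud (2018) determined, up to a factor $4$, the minimax $\ell_q$ risk for an $s$-sparse Gaussian mean in $\mathbb{R}^p$ whose non-zero entries have size at least $a$. We give a short, self-contained proof. The main lower bound compares a random vector having $s-1$ non-zero entries with the same vector after one entry is added. It uses only a change of measure and Minkowski's inequality. The argument removes the assumption $s\ge 8q\log\log p$ and gives the exact constant in each of the three regimes of the original theorem. It also shows that one constant in the original statement must be corrected when $q>2$.
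\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Consider the Gaussian sequence model
\begin{equation}\label{model}
Y=\beta+\sigma\xi,\qquad \xi\sim\mathcal N(0,\mathbb I_p),
\end{equation}
where $\sigma>0$ is known. Given an integer $1\le s<p/2$ and a scale $a>0$, the signal $\beta$ ranges over
\[
\Omega^p_{s,a}=\{\beta\in\mathbb R^p:\ |\beta|_0\le s,\ \ |\beta_j|\ge a\text{ whenever }\beta_j\ne0\},
\]
where $|\beta|_0$ is the size of the support. For $q\ge1$, the scaled minimax risk of Ndaoud \cite{N18} is
\[
\phi(a)=\inf_{\hat\beta}\sup_{\beta\in\Omega^p_{s,a}}\E_\beta\|\hat\beta-\beta\|_q^q .
\]
Dividing \eqref{model} by $\sigma$ reduces everything to $\sigma=1$, which we assume from now on. To recover the general case, replace $a$ by $a/\sigma$ and multiply all risks by $\sigma^q$.

Without a constraint on the scale, the minimax quadratic risk is asymptotic to $2s\log(p/s)$ \cite{DJHS}. With a known support it equals $s$. The main result of \cite{N18}, formed by the last theorem and the last corollary of its Section~3, describes the passage between these two levels. It compares $\phi(a)$, and the risk of a hard thresholding estimator, with an explicit rate $\Phi_o(a)$ recalled in \eqref{Phio} below. It asserts that, if $s/p\to0$ and $s\ge 8q\log\log p$, both ratios lie between $1/4+o(1)$ and $1+o(1)$, and that they tend to $1$ for $a$ beyond an explicit level. We address two questions.
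\begin{itemize}
\item Can this be proved without computing a Bayes rule and without a concentration argument?
\item Are the factor $4$ and the condition on $s$ needed?
\end{itemize}
The answers are yes and no, respectively. Complete proofs are in the Appendix.

\medskip\noindent{\bf Notation.}
Let $Z\sim\mathcal N(0,1)$, with density $g$, tail $G(x)=\Prob(Z>x)$ and moment $m_q=\E|Z|^q$. We write $x\vee y=\max(x,y)$, $x_+=x\vee0$, and $\one_T$ for the indicator vector of a set $T$. The exponent $q$ is fixed, and $C_q$ denotes constants depending only on $q$. Limits are taken as $s/p\to0$, and $s$ may stay bounded. Except where a parameter $\epsilon$ is declared fixed, all $o(1)$ terms are uniform in $a$. Put
\[
L=\log(p/s-1),\qquad \lambda=\sqrt{2L},\qquad t(b)=\frac b2+\frac Lb,\qquad u(b)=b-t(b).
\]
Then $t(b)^2-u(b)^2=\lambda^2$. On $[\lambda,\infty)$ the functions $t$ and $u$ increase from $t(\lambda)=\lambda$ and $u(\lambda)=0$, and $u(b)\le t(b)\le b$. Finally, set $\bar a=a\vee\lambda$.

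\subsection{Related literature}

The following works are closest to this one. None of their results is used in our proofs.
\begin{itemize}
\item The problem, the rates and the hard thresholding estimators come from \cite{N18}. Its lower bound adapts the method of Butucea, Ndaoud, Stepanova and Tsybakov \cite{BNST}, in which a Bernoulli prior is conditioned on the sparsity constraint. The sequel \cite{N20} treats general designs and relies on the lower bounds of \cite{N18}. We consider only model \eqref{model}.
\item Sharp risks without a constraint on the scale are classical; see \cite{DJHS}, \cite{Zhang} and \cite[Chapter~8]{J}. A standard way to avoid conditioning is to place one spike in each of $s$ blocks. A sharp bound then requires control of a posterior that involves about $p/s$ likelihood ratios.
\item For Hamming loss, Butucea, Mammen, Ndaoud and Tsybakov \cite{BMNT} remove the remainder term of \cite{BNST}. They analyze the Bayes selectors for the block prior and for the uniform prior on supports of size $s$. Abraham, Castillo and Roquain \cite{ACR} find the profile $G(a-\lambda)$ for multiple testing and classification when $s\to\infty$, and show that missed signals dominate the risk. Both features reappear below.
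\item Turning a small risk at one point into a large risk at another, by a change of measure, is the idea of Lepskii \cite{Lep} and of the constrained risk inequality of Brown and Low \cite{BL}; see \cite{DR} for general losses. Averaging over pairs of parameters that differ in one coordinate goes back to Assouad \cite{As}.
\end{itemize}

\subsection{Main contribution}

Our contribution is to apply the constrained risk idea to supports of sizes $s-1$ and $s$. An estimator with maximal risk $r$ has average risk at most $r/s$ on $s$ non-zero coordinates, and at most $r/(p-s)$ on the zero coordinates. Adding one random coordinate to a random support of size $s-1$ makes these two bounds refer to the \emph{same} coordinate. The two distributions involved have a one-dimensional likelihood ratio, and both signals always lie in $\Omega^p_{s,a}$.

The resulting inequality, Theorem~\ref{th:add}, gives both the finite-sample and the sharp asymptotic cost of not knowing the support. It makes the following steps of \cite{N18} unnecessary: the conditioning theorem, the decoupling lemma, the binomial deviation bound, the monotonicity in $s$ of the normalized testing risk, and the computation and asymptotic analysis of the $\ell_q$ Bayes rule. Unlike the arguments based on block or uniform priors, it never examines a posterior. The quantity it produces also bounds the risk of hard thresholding from above, so a single calculation serves both directions.

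The main result of \cite{N18} is recovered in Corollary~\ref{cor:main}, with exact constants and no condition on $s$. These constants show that the upper bound printed in \cite{N18} fails in part of the transition regime when $q>2$. Remark~\ref{rem:fix} gives the correction.

\section{Towards lower bounds without remainder terms}

There are two sources of error. The first is present even when the support is known, and the corresponding bound is standard.

\begin{theorem}\label{th:oracle}
For all $a>0$ and $q\ge1$, we have $\phi(a)\ge s\,m_q$.
\end{theorem}

The second comes from signals that cannot be told apart from noise.

\begin{theorem}\label{th:add}
For all $b\ge a>0$, $q\ge1$ and $\tau\in\mathbb R$,
\[
\phi(a)\ \ge\ \frac{s\,b^q\,G(b-\tau)}{\bigl(1+e^{\,b(\tau-t(b))/q}\bigr)^q}.
\]
\end{theorem}

A signal of size $b$ falls below the level $\tau$ with probability $G(b-\tau)$, and estimating it by zero costs $b^q$. We denote the worst expected cost by
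\[
M(a,\tau)=\sup_{b\ge a}\,b^q\,G(b-\tau).
\]
Since $b(\tau-t(b))=b\tau-b^2/2-L\le(\tau^2-\lambda^2)/2$ for every $b>0$, Theorem~\ref{th:add} gives at once
\begin{equation}\label{lowM}
\phi(a)\ge(1+o(1))\,s\,M(a,\lambda-\lambda^{-1/2}).
\end{equation}

\section{Scaled minimax optimality of hard thresholding}

For $\tau\ge0$, define
\[
\hat\beta^\tau_j=Y_j\one(|Y_j|\ge\tau),\qquad
R(a,\tau)=\sup_{\beta\in\Omega^p_{s,a}}\E_\beta\|\hat\beta^\tau-\beta\|_q^q .
\]
The estimator of \cite{N18} uses the threshold $\tau_a=t(\bar a)$.

\begin{lemma}\label{lem:up}
Let $F(\tau)=\frac ps\,\E\bigl[|Z|^q\one(|Z|\ge\tau)\bigr]$. For all $a>0$ and $\tau\ge0$,
\[
R(a,\tau)\le s\{m_q+M(a,\tau)+F(\tau)\},\qquad
F(\tau)\le C_q(1+\tau)^{q-1}e^{-(\tau^2-\lambda^2)/2}.
\]
\end{lemma}

We first record the finite-sample consequence. Following \cite{BNST,N18}, set
\[
\psi(b)=(p-s)G(t(b))+sG(u(b)),\qquad \Phi(a)=\bar a^{\,q}\psi(\bar a)\vee s\,m_q .
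\]

\begin{theorem}\label{th:finite}
For all $a>0$, $q\ge1$ and $1\le s<p/2$,
\[
2^{-q-1}\Phi(a)\le\phi(a)\le R(a,\tau_a)\le C_q\Phi(a).
\]
\end{theorem}

For $a\ge\lambda$, this $\Phi$ is the finite-sample rate of \cite{N18}. For $a<\lambda$, the rate given there is $s\lambda^q$, which is within a factor $2$ of $\lambda^q\psi(\lambda)$. We keep the term $s\,m_q$ because $\lambda\to0$ when $s/p\to1/2$.

For sharp results we evaluate $M$ at thresholds near $\lambda$. Put
\[
H(a)=\lambda^qG(a-\lambda).
\]

\begin{lemma}\label{lem:M}
Uniformly over $a>0$ and $|\tau-\lambda|\le\lambda^{-1/2}$, we have $M(a,\tau)=(1+o(1))H(a)+o(1)$.
\end{lemma}

\begin{theorem}\label{th:sharp}
Let $q\ge1$ and $s/p\to0$. Uniformly in $a>0$,
\[
(1+o(1))\,s\,\{m_q\vee H(a)\}\ \le\ \phi(a)\ \le\ R(a,\tau_a)\ \le\ (1+o(1))\,s\,\{m_q+H(a)\}.
\]
\end{theorem}

The two sides agree whenever $H(a)$ tends to $0$ or to $\infty$. It remains to express this in the parametrization of \cite{N18}. For $s\le p/4$ and $\epsilon\in[0,1]$, let
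\[
a_q(\epsilon)=\sqrt{2L+q\epsilon\log L}+\sqrt{q\epsilon\log L},\qquad
D(\epsilon)=\frac{(2L)^{q(1-\epsilon)/2}}{1+\sqrt{\frac\pi2\,q\epsilon\log L}} .
\]
The rate of \cite{N18} is\footnote{In \cite{N18}, a factor $\sigma$ multiplies the square root in the denominator of $D$. It is incompatible with rescaling and is absent from the proof given there, so we treat it as a misprint. It plays no role when $\sigma=1$.}
\begin{equation}\label{Phio}
\Phi_o(a)=\begin{cases}
s\lambda^q & \text{if } a\le a_q(0)=\lambda,\\
s\,\{D(\epsilon)\vee m_q\} & \text{if } a=a_q(\epsilon),\ \epsilon\in(0,1),\\
s\,m_q & \text{if } a\ge a_q(1).
\end{cases}
\end{equation}

\begin{corollary}[Main result]\label{cor:main}
Let $q\ge1$ and $s/p\to0$. Then $\phi(a)\ge(\frac12+o(1))\Phi_o(a)$ uniformly in $a>0$. Moreover,
\[
\frac{\phi(a)}{\Phi_o(a)}=o(1)+\begin{cases}
G(a-\lambda) & \text{if } a\le a_q(0),\\
2^{q\epsilon/2-1} & \text{if } a=a_q(\epsilon)\text{ with }\epsilon\in(0,1)\text{ fixed},\\
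1 & \text{if } a\ge a_q(1),
\end{cases}
\]
and the same holds with $R(a,\tau_a)$ in place of $\phi(a)$.
\end{corollary}

\begin{remark}\label{rem:fix}
The corollary improves the lower constant of \cite{N18} from $1/4$ to $1/2$, which is attained at $a=\lambda$. It gives the upper constant $1$ in the two outer regimes, and in the middle regime when $q\epsilon\le2$. In particular, it gives it for every $\epsilon$ when $q\le2$.

When $q\epsilon>2$, the limit exceeds $1$, so no estimator satisfies the printed upper bound. The proof in \cite{N18} replaces $e^{-u(a)^2/2}=L^{-q\epsilon/2}$ by $(2L)^{-q\epsilon/2}$. To undo this slip, replace $D(\epsilon)$ by $2^{q\epsilon/2}D(\epsilon)$ in \eqref{Phio}. We call the corrected rate $\Phi_c$. It satisfies $\Phi_o\le\Phi_c\le2^{q/2}\Phi_o$.
\end{remark}

As in the proof in \cite{N18}, the upper bound above treats $\epsilon$ as fixed. If $\epsilon\to1$, then $H(a)$ may have a finite positive limit, and the constant $1$ can fail for $\hat\beta^{\tau_a}$ with either rate; see Remark~\ref{rem:window}. We do not determine the exact minimax constant in this narrow window. The following complement shows that the corrected bounds on $\phi$ hold there too.

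\begin{proposition}\label{prop:unif}
Let $q\ge1$ and $s/p\to0$. Uniformly in $a>0$,
\[
\tfrac12+o(1)\le\phi(a)/\Phi_c(a)\le1+o(1).
\]
\end{proposition}

\section{Adaptation to the scale}

The adaptive estimator of \cite{N18} uses the threshold
\[
\tau_*=t(a_q(1))=\sqrt{2L+q\log L},
\]
which does not depend on $a$. Lemmas~\ref{lem:up} and~\ref{lem:M} apply to it directly.

\begin{theorem}\label{th:adapt}
Let $q\ge1$ and $s\le p/4$. Then $R(a,\tau_*)\le C_qs\lambda^q$ for all $a>0$, and $R(a,\tau_*)\le C_qs$ for $a\ge a_q(1)$. As $s/p\to0$, uniformly in $a>0$,
\[
R(a,\tau_*)\le(1+o(1))\,s\,\{m_q+H(a)\}.
\]
\end{theorem}

The first assertion is the adaptation theorem of \cite{N18}. The second shows that this one estimator attains all three constants of Corollary~\ref{cor:main}, including that of the transition regime. It is within a factor $2+o(1)$ of minimax at every scale.

\section{Conclusion}

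The class $\Omega^p_{s,a}$ contains supports of two consecutive sizes. This reduces the cost of an unknown support to a two-point problem in one coordinate, with no loss in the leading constant. That cost matches the cost of the signals missed by hard thresholding, and the three regimes of \cite{N18} all come from the single function $H$.

\appendix
\section*{Appendix}

We use the following standard facts on the Gaussian tail. The ratio $g(x)/G(x)=\E(Z\mid Z>x)$ is increasing, exceeds $x$, and equals $c=\sqrt{2/\pi}<1$ at $x=0$. The excess $g(x)/G(x)-x$ is the mean of the density proportional to $e^{-xv-v^2/2}$ on $v>0$. Its derivative in $x$ is minus the variance of that density, so it decreases. Hence
\begin{equation}\label{mills}
x\vee c\le\frac{g(x)}{G(x)}\le x+c\quad(x\ge0),\qquad\quad
\frac{g(x)}{G(x)}\le1+x_+\quad(x\in\mathbb R).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{th:oracle}]
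Let $N>2K>0$. Draw $\beta_1,\dots,\beta_s$ independently and uniformly from $[a,a+N]$, and set the other entries to zero. Fix $j\le s$ and condition on $(Y_i)_{i\ne j}$, which is independent of $(\beta_j,Y_j)$. Then $\hat\beta_j$ is a function $d(Y_j)$. Keeping only $Y_j\in[a+K,a+N-K]$ and $|\xi_j|\le K$, we see that its average risk is at least
\[
\frac1N\int_{a+K}^{a+N-K}\!\int_{-K}^K|d(y)-y+z|^qg(z)\,dz\,dy
\ \ge\ \Bigl(1-\frac{2K}N\Bigr)\int_{-K}^K|z|^qg(z)\,dz,
\]
because $|v+z|^q+|v-z|^q\ge2|z|^q$ for all $v$. Sum over $j\le s$, and let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:add}]
Let $\hat\beta$ have maximal risk $r<\infty$ on $\Omega^p_{s,a}$. Draw $(T,J)$ uniformly among the pairs with $T\subset\{1,\dots,p\}$, $|T|=s-1$ and $J\notin T$, and put $S=T\cup\{J\}$. Let $\Prob_0$ and $\Prob_1$ be the laws of $(T,J,Y)$ when $\beta=b\one_T$ and $\beta=b\one_S$, respectively. Both vectors belong to $\Omega^p_{s,a}$.

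Given $S$, the index $J$ is uniform on $S$, and under $\Prob_1$ it is independent of $Y$. Given $T$, it is uniform on the complement of $T$, and under $\Prob_0$ it is independent of $Y$. Therefore
\[
\E_1|\hat\beta_J-b|^q\le\frac rs,\qquad
\E_0|\hat\beta_J|^q\le\frac r{p-s+1}\le e^{-L}\,\frac rs .
\]
The event $A=\{Y_J\le\tau\}$ has $\Prob_1(A)=G(b-\tau)$. On $A$,
\[
\frac{d\Prob_1}{d\Prob_0}=e^{bY_J-b^2/2}\le e^{b\tau-b^2/2}=e^{L+b(\tau-t(b))}.
\]
Minkowski's inequality now gives
\[
b\,G(b-\tau)^{1/q}
\le\bigl(\E_1|\hat\beta_J-b|^q\bigr)^{1/q}+\bigl(\E_1[|\hat\beta_J|^q\one(A)]\bigr)^{1/q}
\le\Bigl(\frac rs\Bigr)^{1/q}\bigl(1+e^{b(\tau-t(b))/q}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:up}]
Suppose $|\beta_j|=b\ge a$. The error is $|\xi_j|$ if $Y_j$ is kept. Otherwise it is $b$, and this has probability at most $G(b-\tau)$. So the support contributes at most $s\{m_q+M(a,\tau)\}$. The zero coordinates contribute at most $sF(\tau)$.

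To bound $F$, note that $p/s=1+e^L\le2e^{\lambda^2/2}$. This settles the case $\tau\le1$. For $\tau\ge1$, the substitution $z=\tau+v/\tau$ gives
\[
\int_\tau^\infty z^qg(z)\,dz\le\tau^{q-1}g(\tau)\int_0^\infty(1+v)^qe^{-v}\,dv.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:finite}]
Write $u=u(\bar a)$, so that $0\le u\le\tau_a\le\bar a$ and $\tau_a^2-\lambda^2=u^2$. Since $(p-s)g(\tau_a)=sg(u)$ and $G/g$ decreases,
\[
sG(u)\le\psi(\bar a)\le2sG(u).
\]
The lower bound follows from Theorem~\ref{th:oracle} and from Theorem~\ref{th:add} with $b=\bar a$ and $\tau=\tau_a$.

For the upper bound, Lemma~\ref{lem:up} and \eqref{mills} give
\begin{equation}\label{Fa}
F(\tau_a)\le C_q(1+\bar a)^{q-1}(1+u)\,G(u).
\end{equation}
Also, $b\le\tau+(b-\tau)_+$ and $x_+^qG(x)\le m_q$, so for all $\tau\ge0$,
\begin{equation}\label{Mcrude}
M(a,\tau)\le2^q\{\tau^qG(a-\tau)+m_q\}.
\end{equation}
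Finally, $G(a-\tau_a)\le2G(u)$, since either $a-\tau_a=u$ or $u=0$. Thus $F(\tau_a)$ and $M(a,\tau_a)$ are both at most $C_q\{1+\bar a^{\,q}G(u)\}$, and Lemma~\ref{lem:up} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:M}]
Let $w=\lambda^{1/4}$ and assume $\lambda\ge1$. If $b=\lambda+x$ with $x\ge w$, then $b^qG(b-\tau)$ and $H(b)$ are both at most $(x^4+x)^qG(x-1)$, which is uniformly $o(1)$. This proves the lemma for $a>\lambda+w$, and shows that the values $b>\lambda+w$ contribute only $o(1)$ to $M(a,\tau)$.

If $b\le\lambda+w$, then \eqref{mills} gives
\begin{equation}\label{shift}
|\log G(b-\tau)-\log G(b-\lambda)|\le(2+w)\lambda^{-1/2}=o(1).
\end{equation}
So $b^qG(b-\tau)\le(1+o(1))H(a)$ for $a\le b\le\lambda+w$. Equality holds up to a factor $1+o(1)$ at $b=a\vee(\lambda-w)$. Indeed, there $b/\lambda\to1$, and $G(b-\lambda)$ and $G(a-\lambda)$ are either equal or both in $[G(-w),1]$.
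\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:sharp}]
The lower bound follows from Theorem~\ref{th:oracle}, \eqref{lowM} and Lemma~\ref{lem:M}.

For the upper bound we use Lemma~\ref{lem:up}. The threshold $\tau_*=t(a_q(1))=\sqrt{2L+q\log L}$ satisfies
\begin{equation}\label{star}
F(\tau_*)\le C_q/\lambda\quad\text{for } s\le p/4,\qquad\quad
0\le\tau_*-\lambda\le\lambda^{-1/2}\quad\text{for large }\lambda .
\end{equation}

If $a\le a_q(1)$, then $\lambda\le\tau_a\le\tau_*$, so Lemma~\ref{lem:M} applies to $M(a,\tau_a)$. Moreover, $u(\bar a)\le\sqrt{q\log L}=o(\bar a)$ and $\bar a^{\,q}G(u(\bar a))\le M(a,\tau_a)$. Hence \eqref{Fa} gives $F(\tau_a)=o(M(a,\tau_a))$.

If $a>a_q(1)$, then $F(\tau_a)\le F(\tau_*)=o(1)$. For $b\ge a$, put $x=b-\tau_a$. Then $x\ge u(a)\ge\sqrt{q\log L}$, so $\lambda^qe^{-x^2/2}\le2^{q/2}$. Also $\tau_a\le\lambda+u(a)$, so $b\le\lambda+2x$. By \eqref{mills},
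\[
b^qG(x)\le(\lambda+2x)^qe^{-x^2/2}/x\le C_q/x .
\]
Hence $M(a,\tau_a)=o(1)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:main}]
Let $a=a_q(\epsilon)$ with $\epsilon\in[0,1]$, so that $u=u(a)=\sqrt{q\epsilon\log L}$. For large $\lambda$ we have $a\le\lambda+2u\le\lambda+\lambda^{1/4}$. So \eqref{shift} applies with $b=a$ and $\tau=\tau_a$, and gives, uniformly in $\epsilon$,
\begin{equation}\label{dict}
H(a)\sim\lambda^qG(u)=\rho(u)\,2^{q\epsilon/2}D(\epsilon),\qquad
\text{where }\ \rho(u)=\frac{(u+c)G(u)}{2g(u)}.
\end{equation}
By \eqref{mills}, $\frac12\le\rho\le1$, and $\rho(u)\to\frac12$ as $u\to\infty$. We read off the three regimes.
\begin{itemize}
\item If $a\le\lambda$, then $H(a)\ge\lambda^q/2\to\infty$ and $sH(a)/\Phi_o(a)=G(a-\lambda)$.
\item If $\epsilon\in(0,1)$ is fixed, then $u$, $D(\epsilon)$ and $H(a)$ tend to infinity, and $sH(a)/\Phi_o(a)\to2^{q\epsilon/2-1}$.
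\item If $a\ge a_q(1)$, then $H(a)\le H(a_q(1))\to0$, because $D(1)\to0$.
\end{itemize}
In each case the two sides of Theorem~\ref{th:sharp} agree and give the stated constant. The first and third items, together with \eqref{dict}, also show that, uniformly in $a>0$,
\begin{equation}\label{sandwich}
(\tfrac12+o(1))\,\Phi_c(a)\le s\,\{m_q\vee H(a)\}\le(1+o(1))\,\Phi_c(a).
\end{equation}
Since $\Phi_c\ge\Phi_o$, the uniform lower bound follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:unif}]
It suffices to consider sequences along which $H(a)\to h\in[0,\infty]$. Theorem~\ref{th:sharp} and \eqref{sandwich} give the lower bound, and also the upper bound if $h\in\{0,\infty\}$.

Let $0<h<\infty$. Then eventually $\lambda<a<a_q(1)\le2\tau_*$. By \eqref{dict}, $u=u(a)\to\infty$ and $\Phi_c(a)/s\to m_q\vee2h$. Consider the estimator
\[
\tilde\beta_j=\operatorname{sign}(Y_j)\,(|Y_j|\vee a)\,\one(|Y_j|\ge\tau_*).
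\]
Since $|\tilde\beta_j|\le2|\hat\beta_j^{\tau_*}|$, the zero coordinates contribute $o(s)$ by \eqref{star}. For a non-zero coordinate, assume by symmetry that $\beta_j=b\ge a$. The error is $|\xi_j\vee(a-b)|$ if $Y_j\ge\tau_*$, and $b$ if $|Y_j|<\tau_*$. In the remaining case $\xi_j\le-\tau_*$, and the error is at most $2|\xi_j|$. By Lemma~\ref{lem:M}, the risk of this coordinate is therefore at most
\[
\E|Z\vee(a-b)|^q+H(b)+o(1),
\]
uniformly in $b\ge a$. For $b-a\le u^{-1/2}$, this is at most $m_q/2+h+o(1)$. For $b-a>u^{-1/2}$, it is at most $m_q+o(1)$, because \eqref{mills} and $a-\lambda\ge u$ give $H(b)\le e^{-u(b-a)}H(a)$. It remains to note that $m_q/2+h\le m_q\vee2h$.
\end{proof}

\begin{remark}\label{rem:window}
The change of estimator in the last proof is needed. Take $h=m_q/2$, so that $\Phi_o(a)\sim\Phi_c(a)\sim s\,m_q$. At a vector with $s$ entries equal to $a$, the risk of $\hat\beta^{\tau_a}$ is at least
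\[
s\,\E\bigl[|Z|^q\one(Z\ge-u)\bigr]+s\,a^q\{G(u)-G(a)\}\sim s(m_q+h)=\tfrac32\,s\,m_q .
\]
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{th:adapt}]
For $s\le p/4$ we have $L>1$ and $\tau_*\le C_q\lambda$. If $a\ge a_q(1)$, then also $G(a-\tau_*)\le L^{-q/2}$. The finite-sample bounds now follow from Lemma~\ref{lem:up}, \eqref{Mcrude} and \eqref{star}. The asymptotic bound follows from Lemmas~\ref{lem:up} and~\ref{lem:M} and \eqref{star}.
\end{proof}

\end{document}
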